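# Fixed point formulas in cohomology and K-theory for twisted quasi-Hamiltonian spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zerouali proved a localization formula for the Duistermaat–Heckman measure of a twisted quasi-Hamiltonian space, for a simple, simply connected group and a diagram automorphism. We extend it to all compact connected groups and all automorphisms, and from volumes to intersection pairings. We then prove its K-theoretic analogue: a finite fixed point formula for the Riemann–Roch numbers of all prequantized reduced spaces, including singular ones.

## 1. Known and new results

For untwisted group-valued moment maps, Alekseev, Meinrenken and Woodward proved a localization formula for Duistermaat–Heckman (DH) measures [AMW1]. Versions for intersection pairings appear in [AMW1, M1, L]. For simply connected groups there is also an untwisted fixed point formula for Riemann–Roch numbers [AMW2, M2], and Loizides and Song developed an index-theoretic approach to this quantization [LS].

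In the twisted case, the best localization theorem I know is the main theorem of Zerouali [Z]. It treats the DH measure when $G$ is simple and simply connected and $\kappa$ is a diagram automorphism. He names intersection pairings and a K-theoretic analogue as further goals. Loizides, Meinrenken and Song constructed spinor modules in the twisted setting [LMS, §7]. Twisted Verlinde formulas are known for conformal blocks by algebraic methods [DM, HK], but they do not concern general twisted quasi-Hamiltonian spaces.

We prove three results, for **every compact connected $G$ and every automorphism $\kappa$** preserving an invariant inner product.

* **Theorem A** removes Zerouali's hypotheses on $G$ and $\kappa$. His case-by-case differential form $\phi_\kappa$ is replaced by an explicit constant.
* **Theorem B** computes the intersection pairings of arbitrary equivariant classes on generic reduced spaces.
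* **Theorem C**, the main result, is the K-theoretic analogue. It needs no regularity assumption. To my knowledge it is new for twisted spaces even when $G$ is simple and simply connected.

The theorems apply to general spaces. I do not evaluate the fixed point integrals for particular moduli spaces.

The use of a thickened transversal with a Thom or Bott class comes from [M1, L, LMS, LS]. The deformation of the Dirac operator is that of Tian–Zhang and Paradan [TZ, P], used for untwisted loop groups in [LS]. Our additional tools are an explicit atlas for the spinor bundle, which reduces the vanishing step to an inequality for one root at a time, and a Bloch transform, which converts the localized index into a finite fixed point sum.

## 2. Statements

### Twisted conjugation

Regard $G\kappa$ as a component of $G\rtimes_\kappa\mathbb Z$, so that twisted conjugation is ordinary conjugation. After changing the base point $\kappa$ of this coset, we may assume that it preserves a maximal torus $T$ and a system of positive roots. Let $S$ be the identity component of $T^\kappa$, and write
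$$\mathfrak g=\mathfrak s\oplus\mathfrak q\oplus\mathfrak p,\qquad \mathfrak t=\mathfrak s\oplus\mathfrak q,\qquad q=|\det\nolimits_{\mathfrak q}(1-\kappa)|^{1/2},$$
with orthogonal sums. Let $\Lambda=\ker(\exp|_{\mathfrak s})$, and let $\Lambda^*\subset\mathfrak s$ be its dual lattice. We write $(\exp x)^\nu=e^{2\pi i\nu\cdot x}$. The half-sum $\rho$ of the positive roots lies in $\mathfrak s$, so the centralizer of $S$ is $T$.

For $x\in\mathfrak s$ put $a_x=\exp(x)\kappa$. Every conjugacy class in $G\kappa$ contains some $a_x$. Let $G_x$ be the identity component of the stabilizer of $a_x$. It has maximal torus $S$.

Give $\mathfrak p$ the complex structure defined by the positive roots. It splits into complex lines $\mathfrak p_1,\dots,\mathfrak p_d$ such that
$$\operatorname{Ad}_{a_x}|_{\mathfrak p_j}=e^{2\pi i\alpha_j(x)}.$$
Here $\alpha_j$ is an affine function with nonzero gradient $\bar\alpha_j\in\Lambda^*$, and $\sum_j\bar\alpha_j=2\rho$.

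The *affine roots* are the functions $\pm\alpha_j+n$, $n\in\mathbb Z$. Those vanishing at $x$ give the roots of $G_x$. Hence each root hyperplane $\{\alpha_j=n\}$ arises from only one pair $(j,n)$. Moreover, the reflection $s_\alpha$ in $\{\alpha=0\}$ is induced by an element $g_\alpha$ normalizing $S$, in the sense that $g_\alpha a_xg_\alpha^{-1}=a_{s_\alpha x}$.

Fix an open alcove $\mathfrak A$, that is, a component of the complement of the root hyperplanes. Normalize the $\alpha_j$ so that $0<\alpha_j<1$ on $\mathfrak A$. Call $\xi\in\mathfrak s$ *regular* if all $\bar\alpha_j\cdot\xi\ne0$, and $t\in S$ *regular* if all $t^{\bar\alpha_j}\neq1$.

### The cohomological formulas

Throughout, $(M,\omega,\Phi)$ is a compact twisted quasi-Hamiltonian space. Thus $\omega$ is an invariant 2-form, $\Phi:M\to G\kappa$ is equivariant, and
$$d\omega=-\Phi^*\eta,\qquad \iota(\xi_M)\omega=\tfrac12\Phi^*(\theta^L+\theta^R)\cdot\xi,\qquad \ker\omega\cap\ker d\Phi=0.$$
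Here $\eta$ is the Cartan 3-form and $\xi_M(m)=\frac d{du}\big|_0\exp(u\xi)m$. These are the signs of [AMM]; our $\omega$ is the negative of that in [Z].

Put
$$X=\Phi^{-1}(S\kappa),\qquad \tilde X=\{(m,x):\Phi(m)=a_x\},\qquad X_x=\Phi^{-1}(a_x),\qquad M_x=X_x/G_x.$$
If $G$ is simply connected, the stabilizers are connected and $M_x$ is the usual reduced space. In general the usual reduced space is the quotient of $M_x$ by a finite group.

The set $X$ may be singular. In §3 we thicken it to an $S$-manifold $N$, and construct an orientation and a spinor bundle $\mathcal S$ on the corresponding $\Lambda$-cover $\tilde N$. For regular $\xi$ or $t$, the components $Y$ of the fixed sets $X^\xi$ and $X^t$ are compact manifolds on which $\omega$ is symplectic. Let $\mathcal N_Y$ be the normal bundle of $Y$ in $N$.

We use the equivariant differential $d_\zeta=d-\iota(\zeta_M)$, so a complex line of weight $a$ has Euler class $a\cdot\zeta$. For a closed $G$-equivariant form $b$ on $M$, polynomial in $\zeta$, and a regular $\xi\in\rho+\Lambda^*$, set
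$$\mathcal I_b(\xi)=\sum_{Y\subset X^\xi}\int_Y\frac{b(2\pi i\xi)\,e^{\omega+2\pi i\xi\cdot x}}{\operatorname{Eul}(\mathcal N_Y,2\pi i\xi)}.$$
Numerator and denominator are defined on the cover. Both change by $(-1)^{2\rho\cdot l}$ under $l\in\Lambda$, so the quotient descends to $Y$.

For a $\kappa$-fixed dominant weight $\lambda$ of $G$, let $\kappa$ act on $V_\lambda$ fixing the highest weight vector. The trace on $G\kappa$ is the twining character $\tilde\chi_\lambda$.

**Theorem A.** *For every $\kappa$-fixed dominant weight $\lambda$,*
$$\frac{\langle \mathrm{DH}_\Phi,\tilde\chi_\lambda\rangle}{\dim V_\lambda}=e^{\pi i\sum_j\alpha_j(0)}\,\frac{\operatorname{vol}T}{q\operatorname{vol}S}\;\mathcal I_1(\lambda+\rho).$$

**Theorem B.** *Let $z\in\mathfrak A$, and suppose $a_z$ is a regular value of $\Phi$. Let $b_z$ be the class induced by $b$ on the symplectic orbifold $(M_z,\omega_z)$. Then*
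$$\int_{M_z}b_z\,e^{\omega_z}=\frac1{(\operatorname{vol}S)^2}\lim_{u\downarrow0}\sum_{\substack{\xi\in\rho+\Lambda^*\\ \xi\ \mathrm{regular}}}e^{-u|\xi|^2-2\pi i\xi\cdot z}\prod_j(2\pi i\,\bar\alpha_j\cdot\xi)\;\mathcal I_b(\xi).$$
*The orbifold integral includes division by the order of the generic stabilizer.*

### The K-theoretic formula

A *prequantization* will mean an $S$-equivariant Hermitian line bundle $L\to\tilde X$ with the following properties. Write $L_\nu=L\otimes\mathbb C_{-\nu}$ for $\nu\in\Lambda^*$.

* **(P1)** If $\xi\in\mathfrak s$ fixes $p\in\tilde X$, it acts on $L_p$ by $2\pi i\,x(p)\cdot\xi$.
* **(P2)** The action of $\Lambda$ lifts to a projective unitary action $l\mapsto\hat l$, with $t\hat lt^{-1}=t^l\hat l$ for $t\in S$.
* **(P3)** For $\mu\in\Lambda^*$, the $S$-action on $L_\mu|_{X_\mu}$ extends to $G_\mu$.
* **(P4)** For every affine root $\alpha$ and every $\nu\in\Lambda^*$, we have $s_\alpha\nu-\nu\in\mathbb Z\bar\alpha$. The action of $g_\alpha$ lifts to an isomorphism $L_\nu\to L_{s_\alpha\nu}$ intertwining $t$ with $g_\alpha tg_\alpha^{-1}$.

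This includes the usual notion. Indeed, $M$ corresponds to a Hamiltonian space for the twisted loop group [LMS, §7], and $\tilde X$ is its part over the constant connections in $\mathfrak s$. Restrict to $\tilde X$ a prequantum bundle that is equivariant for a central extension of the loop group. Split the extension over $S$, and move the origin of $\mathfrak s$ accordingly. Then (P1) and (P2) follow from Kostant's formula, with $\Lambda$ acting by exponential loops. Properties (P3) and (P4) come from the centrally extended stabilizers of constant connections, which are compact groups. The level is absorbed in the inner product.

For $\mu\in\Lambda^*$, consider the cross-section $\Sigma=\Phi^{-1}(\exp(B)a_\mu)$, where $B\subset\mathfrak g_\mu$ is a small ball. It is a Hamiltonian $G_\mu$-space with moment map $\Psi=\log(\Phi a_\mu^{-1})$, and its symplectic form agrees with $\omega$ at the points of $X_\mu=\Psi^{-1}(0)$ [AMM, M3]. Let $c$ denote Clifford multiplication on $\bigwedge T\Sigma$, for a compatible almost complex structure. The Riemann–Roch number of $M_\mu$ is
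$$Q(M_\mu)=\big[\operatorname{ind}_{G_\mu}\big(c(v+\Psi_\Sigma)\otimes L_\mu\big)\big]^{G_\mu},\qquad v\in T^*\Sigma,\tag{1}$$
where the transversally elliptic symbol is restricted to a neighbourhood of $X_\mu$. This is the standard local definition [P, PV1]. At a regular value it is the Kawasaki Riemann–Roch number of the orbifold $M_\mu$. At singular values it is the local index which [PV1] identifies with the number of Meinrenken and Sjamaar [MS].

Define
$$Kl=l+\sum_j(\bar\alpha_j\cdot l)\,\bar\alpha_j,\qquad F=\{t\in S:\ t^{Kl}=(-1)^{2\rho\cdot l}\text{ for all }l\in\Lambda\}.$$
Property (P2) forces $\Lambda\subset\Lambda^*$, so $K\Lambda\subset\Lambda^*$ and $|F|=[\Lambda^*:K\Lambda]$. For simple $G$ at level $k$, one has $K=(k+h^\vee)/k$, where $h^\vee$ is the dual Coxeter number.

For regular $t\in F$, put
$$I(t)=\prod_j(1-t^{-\bar\alpha_j})\sum_{Y\subset X^t}\int_Y\mathrm{AS}_t(\mathcal S\otimes L).\tag{2}$$
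Here $\mathrm{AS}_t$ is the Atiyah–Segal–Singer integrand, written out in (8) below.

**Theorem C.** *Let $M$ be prequantized, and define*
$$m(\nu)=\frac1{|F|}\sum_{t\in F\ \mathrm{regular}}t^{-\nu}I(t),\qquad\nu\in\Lambda^*.$$

1. *For every $\mu\in\overline{\mathfrak A}\cap\Lambda^*$, we have $Q(M_\mu)=m(\mu)$.*
2. *If an affine root $\alpha$ is positive on $\mathfrak A$ and defines a wall of $\mathfrak A$, then $m(s_\alpha\nu-\bar\alpha)=-m(\nu)$.*
3. *Properties 1 and 2 determine $m$. Thus the numbers $Q(M_\mu)$ and the fixed point sums $I(t)$ determine each other.*

## 3. The transversal and its spinor bundle

### 3.1 The transversal

For small balls in $\mathfrak p$ and $\mathfrak q$, the map $(\exp x,y,y')\mapsto\exp(y+y')a_x$ identifies $S\times B_{\mathfrak p}\times B_{\mathfrak q}$ with a neighbourhood $U$ of $S\kappa$. The torus $S$ acts linearly on $y$ and fixes $x$ and $y'$.

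Since $1-\kappa$ is invertible on $\mathfrak q$, the map $y'$ is submersive along $T$-orbits if the balls are small. Hence $y'\circ\Phi$ is a submersion, and $N=\Phi^{-1}\{y'=0\}$ is a manifold. It contains $X$ as the zero set of $y$. A tilde denotes the $\Lambda$-cover on which $x$ is defined. We often omit $\Phi^*$.

For $\zeta\in\mathfrak s$, the $d_\zeta$-closed form $\eta+\frac12(\theta^L+\theta^R)\cdot\zeta$ restricts to $dx\cdot\zeta$ on $S\kappa$. Apply the radial homotopy operator in $(y,y')$. The 1-form part gives zero, because $y+y'\perp\mathfrak s$. So we obtain a 2-form $\varpi$ on $U$, vanishing along $S\kappa$, such that
$$d_\zeta(\omega+\varpi+x\cdot\zeta)=0.\tag{3}$$
Thus $x$ is a moment map for the closed form $\omega+\varpi$.

### 3.2 Charts

Let $p=(m,x)\in\tilde X$, $A=\operatorname{Ad}_{a_x}$ and $\theta=\Phi^*\theta^R$. Let $\theta_j$ be the $\mathfrak p_j$-component of $\theta$. Equivariance and the moment condition give
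$$\theta(\xi_M)=(1-A)\xi,\qquad\omega(\xi_M,v)=\tfrac12\,\theta(v)\cdot(1+A)\xi.\tag{4}$$
Put $\Delta(x)=\{j:\alpha_j(x)\in\mathbb Z\}$ and $V_p=\theta^{-1}(\mathfrak g_x)$. For $j\notin\Delta(x)$, embed $\mathfrak p_j$ in $T_pN$ by $\xi\mapsto\xi_M$.

For $\mathbf n\in\mathbb Z^d$, *chart $\mathbf n$* is the open subset of $\tilde X$ where $|\alpha_j(x)-n_j|<3/4$ for all $j$. Let $\sigma_j$ be the area form of $\mathfrak p_j$. On chart $\mathbf n$ define
$$\omega_{\mathbf n}=\omega+\sum_jf(\alpha_j(x)-n_j)\,\theta_j^*\sigma_j,\qquad f(u)=\frac{2\pi u-\sin2\pi u}{4\sin^2\pi u}.$$
The function $f$ is odd and smooth on $(-1,1)$.

**Lemma 1.** *There is an $\omega_{\mathbf n}$-orthogonal splitting*
$$T_pN=V_p\oplus\bigoplus_{j\notin\Delta(x)}\mathfrak p_j.$$
*On $V_p$, the form $\omega_{\mathbf n}$ equals $\omega$ and is nondegenerate. On $\mathfrak p_j$, it equals $2\pi(\alpha_j(x)-n_j)\sigma_j$. In particular, $\omega_{\mathbf n}$ is nondegenerate on $T_pN$.*

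*Proof.* The map $1-A$ is invertible on $\mathfrak g_x^\perp$, so $T_mM=V_p\oplus(\mathfrak g_x^\perp)_M$. Also $T_pN=\theta^{-1}(\mathfrak s\oplus\mathfrak p)$. This gives the splitting. Orthogonality follows from (4), and $\omega_{\mathbf n}=\omega$ on $V_p$ because $f(0)=0$.

Suppose $v$ lies in the kernel of $\omega|_{V_p}$. By (4) it is also $\omega$-orthogonal to $(\mathfrak g_x^\perp)_M$, so $v\in\ker\omega$. Taking $\xi\in\mathfrak g_x$ in (4) gives $\theta(v)=0$, and hence $v=0$.

Finally put $u=\alpha_j(x)-n_j$. On $\mathfrak p_j$, equation (4) gives $\omega=\sin(2\pi u)\sigma_j$ and $\theta_j^*\sigma_j=4\sin^2(\pi u)\sigma_j$. ∎

A regular $\xi$ or $t$ has no nonzero fixed vector in $\mathfrak p$. So its fixed set in $N$ lies in $X$ and is a compact manifold. Its tangent space is the fixed subspace of the symplectic space $V_p$, and is therefore symplectic.

Orient $T\tilde N$ on chart $\mathbf n$ by $(-1)^{\sum n_j}$ times the orientation of $\omega_{\mathbf n}$. By Lemma 1 these orientations agree on overlaps. Translation by $l\in\Lambda$ sends chart $\mathbf n$ to chart $(n_j+\bar\alpha_j\cdot l)_j$. It therefore multiplies the orientation by $(-1)^{2\rho\cdot l}$.

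### 3.3 The spinor bundle

Choose an $S$-invariant metric on $TN|_X$ with the following property: wherever $\operatorname{dist}(\alpha_j(x),\mathbb Z)\geq1/5$, the embedding of $\mathfrak p_j$ is isometric and orthogonal to $\ker\theta_j$. Such metrics exist locally by (4). The conditions are affine, so the local metrics can be patched and averaged.

Let $J_{\mathbf n}$ be the complex structure obtained from $\omega_{\mathbf n}$ by polar decomposition. By Lemma 1, passing from $n_j$ to $n_j+1$ on an overlap changes it from $i$ to $-i$ on $\mathfrak p_j$, and leaves it unchanged on the orthogonal complement.

Let $\ell_j$ be an odd line of $S$-weight $\bar\alpha_j$. Fix an even equivariant unitary isomorphism of Clifford modules
$$\textstyle\bigwedge\mathfrak p_j\cong\bigwedge\bar{\mathfrak p}_j\otimes\ell_j.\tag{5}$$
On chart $\mathbf n$ put
$$\mathcal S_{\mathbf n}=\textstyle\bigwedge_{J_{\mathbf n}}TN\otimes\bigotimes_j\ell_j^{\,n_j},$$
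using graded tensor products, and glue by (5). At any point each $n_j$ takes at most two values. The gluing maps for different $j$ are even and act on different tensor factors, so the cocycle condition holds. This defines $\mathcal S$ on $\tilde X$.

Over a single fibre $X_x$, Lemma 1 and (5) give an $S$-equivariant isomorphism
$$\mathcal S\cong\textstyle\bigwedge V\otimes\bigotimes_{j\notin\Delta(x)}\bigwedge\mathfrak p_j\otimes\bigotimes_j\ell_j^{\lfloor\alpha_j(x)\rfloor}.\tag{6}$$
Here we deform the metric on $X_x$ so that the splitting of Lemma 1 is orthogonal.

Translation by $l$ lifts to $\mathcal S$ by tensoring with a unit vector in $\bigotimes_j\ell_j^{\bar\alpha_j\cdot l}$. Together with (P2), this gives a projective action of $\Lambda$ on $\mathcal S\otimes L$ with
$$t\hat lt^{-1}=t^{Kl}\,\hat l,\qquad \operatorname{parity}(\hat l)=2\rho\cdot l\bmod 2.\tag{7}$$
The group generated by $S$, the unit scalars and the $\hat l$ acts properly on $\tilde N$, and $\tilde X$ is closed and cocompact. After shrinking $N$, the bundles therefore extend to smooth equivariant bundles on $\tilde N$, with invariant connections.

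For regular $t$, the Atiyah–Segal–Singer integrand on chart $\mathbf n$ is
$$\mathrm{AS}_t(\mathcal S\otimes L)=\prod_j(-t^{\bar\alpha_j})^{n_j}\;\frac{\operatorname{Td}(Y)\operatorname{ch}_t(L)}{\operatorname{ch}_t\big(\bigwedge_{-1}(\mathcal N_Y,J_{\mathbf n})^*\big)}.\tag{8}$$
To obtain a global form, use a connection on $\mathcal N_Y$ that preserves each $J_{\mathbf n}$ and is trivial on $\mathfrak p_j$ over the overlaps in the $j$-th direction. Such a connection exists by a partition of unity. Translation by $l$ multiplies (8) by $(-1)^{2\rho\cdot l}t^{Kl}$, so (8) descends to $Y$ when $t\in F$.

### 3.4 Change of alcove

For a Hermitian representation $W$, let $\operatorname{Bott}(y)$ denote Clifford multiplication by $y\in W$ on $\bigwedge\bar W$. Put $\mathcal E=\mathcal S\otimes\bigwedge\bar{\mathfrak p}$, a graded Clifford module for $TN\oplus\mathfrak p$. The construction above works for either complex structure on each plane $\mathfrak p_j$, and for any corresponding choice of $\alpha_j$.

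**Lemma 2.** *Up to $S$-equivariant isomorphism, $\mathcal E$ depends only on the alcove on which $0<\alpha_j<1$. If $\alpha$ is positive on $\mathfrak A$ and defines a wall of it, then $\mathcal E_{s_\alpha\mathfrak A}$ is $\mathcal E_{\mathfrak A}$ tensored with an odd line of weight $\bar\alpha$. The action of $g_\alpha$ carries $\mathcal E_{\mathfrak A}$ to $\mathcal E_{s_\alpha\mathfrak A}$.*

*Proof.* The admissible metrics form a convex set. Apart from the metric and the ordering of the planes, two choices for the same alcove differ by replacements $(\mathfrak p_j,\alpha_j)\mapsto(\bar{\mathfrak p}_j,1-\alpha_j)$.

Such a replacement relabels $n_j$ as $1-n_j$. It preserves $\omega_{\mathbf n}$, since $f$ is odd. It changes $\ell_j^{n_j}$ to $\ell_j^{n_j-1}$, and the Bott factor $\bigwedge\bar{\mathfrak p}_j$ to $\bigwedge\mathfrak p_j$. These two changes cancel by (5).

For the second claim we may thus assume $\alpha=\alpha_j$. Crossing the wall replaces $\alpha_j$ by $\alpha_j+1$ and changes nothing else. This tensors $\mathcal S$ with $\ell_j$. The last claim is transport of structure. ∎

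## 4. Proofs of Theorems A and B

### 4.1 The Liouville density

The measure $\mathrm{DH}_\Phi$ is the push-forward of the invariant, nowhere vanishing density $|(e^\omega\Phi^*\psi)_{\mathrm{top}}|$ [ABM, Z]. The pure spinor $\psi$ is a smooth form on $G\kappa$, defined locally up to sign.

In the right trivialization, $\psi_a$ is a product over an orthogonal decomposition of $\mathfrak g$ under $\operatorname{Ad}_a$. The fixed space contributes $1$. A $(-1)$-eigenline contributes $2^{-1/2}$ times its unit covector. A plane with area form $\sigma$, rotated through $2\pi u$, contributes $\cos\pi u+\frac12\sin(\pi u)\,\sigma$.

On the conjugacy class of $a$, equation (4) shows that these lines and planes contribute factors $\sqrt2$ and $|2\sin\pi u|$ to the density. Put $\delta(x)=\prod_j2\sin\pi\alpha_j(x)$. If $\delta(x)\neq0$ and the stabilizer of $a_x$ has $k_x$ components, its class $C$ therefore has volume
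$$\operatorname{Vol}(C)=q\,|\delta(x)|\,\frac{\operatorname{vol}G}{k_x\operatorname{vol}S}.\tag{9}$$

**Lemma 3.** *Let $\phi\in\bigwedge T_a^*(G\kappa)$, and fix the sign of $\psi_a$. There is a unique scalar $h$, depending smoothly on $(a,\phi)$, such that*
$$(e^\omega\Phi^*\phi)_{\mathrm{top}}=h\,(e^\omega\Phi^*\psi)_{\mathrm{top}}$$
*at every point over $a$ of every twisted quasi-Hamiltonian space.*

*Proof.* For $\xi\in\mathfrak g$, consider the operator $e(\xi)=\iota(\xi_{G\kappa})+\frac12((\theta^L+\theta^R)\cdot\xi)\wedge$. It is Clifford multiplication by the element $(1-\operatorname{Ad}_a)\xi\oplus\frac12(1+\operatorname{Ad}_a)\xi$ of $T_a\oplus T_a^*$. These elements form a Lagrangian subspace. Hence the sum of the images of the $e(\xi)$ has codimension one in the spinor module $\bigwedge T_a^*$.

The moment condition gives $e^\omega\Phi^*(e(\xi)\phi)=\iota(\xi_M)(e^\omega\Phi^*\phi)$, which has no top-degree part. So $\phi\mapsto(e^\omega\Phi^*\phi)_{\mathrm{top}}$ factors through a one-dimensional quotient that is independent of $M$. Taking $M$ to be the class of $a$ shows that $\psi_a$ spans this quotient. ∎

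Fix an orientation of $\mathfrak q$, with volume form $\mathrm{vol}_{\mathfrak q}$. Together with §3.2 it orients $TM$ along $\tilde X$. On chart $\mathbf n$ this orientation is given by the top part of $(-1)^{\sum n_j}e^{\omega_{\mathbf n}}\theta^*\mathrm{vol}_{\mathfrak q}$. That form equals $e^\omega\Phi^*\phi$ with $\phi$ independent of $M$.

By Lemma 3, there is therefore a continuous choice of sign of $\psi$ over $\mathfrak s$ that induces this orientation for every $M$. Extend it to a branch $\tilde\psi$ on $\tilde U$. This orients all of $\tilde N$. Translation by $l$ multiplies $\tilde\psi$ by $(-1)^{2\rho\cdot l}$.

### 4.2 Localization on the transversal

Let $\tau(\zeta)$ be an $S$-equivariant Thom form of $\mathfrak p$ supported in $B_{\mathfrak p}$, pulled back by $y$. For $\xi\in\rho+\Lambda^*$ define
$$c_b(\xi)=\int_N(b\tau)(2\pi i\xi)\,e^{\omega+\varpi+2\pi i\xi\cdot x}.$$
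The exponential and the orientation change by the same sign under $\Lambda$, so the integral is well defined. By (3) and Stokes' theorem, it is independent of the choice of $\tau$.

The Thom form restricts to $\prod_j\bar\alpha_j\cdot\zeta$ at the origin. The Berline–Vergne formula [BGV, Theorem 7.13], applied on the oriented cover $\tilde N/2\Lambda$, gives
$$c_b(\xi)=\prod_j(2\pi i\,\bar\alpha_j\cdot\xi)\;\mathcal I_b(\xi)\qquad(\xi\text{ regular}).\tag{10}$$

*Proof of Theorem A.* Let $\xi=\lambda+\rho$. By Stokes' theorem, $c_1(\xi)$ is unchanged if $N$ is replaced by any other slice $y'=\text{const}$. Multiply the integrand by a compactly supported top form in $y'$ of integral one. Then $c_1(\xi)$ becomes an integral over $M$ of $e^\omega\Phi^*\phi_\xi$, where the form $\phi_\xi$ on $\tilde U$ is independent of $M$.

Apply Lemma 3 to $\phi_\xi$ and $\tilde\psi$. Both change by the same sign under $\Lambda$. We obtain a smooth function $h$ on $G\kappa$, supported in $U$, with $c_1(\xi)=\langle\mathrm{DH}_\Phi,h\rangle$. Since $\mathrm{DH}_\Phi$ is invariant,
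$$c_1(\xi)=\langle\mathrm{DH}_\Phi,\bar h\rangle\qquad\text{for every }M,\tag{11}$$
where $\bar h$ is the average of $h$ under conjugation.

To compute $\bar h$, take $M=C$, the class of $a=a_x$ with $\delta(x)\ne0$. Then $X$ consists of the finitely many $z\in\mathfrak s/\Lambda$ with $a_z\in C$. By Lemma 1, the orientation of $T_zN=\mathfrak p$ is $\operatorname{sign}\delta(z)$ times the complex orientation. Also $|\delta(z)|=|\delta(x)|$. So (10) gives
$$c_1(\xi)=|\delta(x)|\sum_z\frac{e^{2\pi i\xi\cdot z}}{\delta(z)}.$$
Using (9) and (11), we find
$$\bar h(a)=\frac{k_x\operatorname{vol}S}{q\operatorname{vol}G}\sum_z\frac{e^{2\pi i\xi\cdot z}}{\delta(z)}.$$

The twisted Weyl character formula (the Atiyah–Bott formula on $G/T$; see also [W]) states that
$$\tilde\chi_\lambda(a)=\sum_{gT:\ g^{-1}ag\in T\kappa}\frac{e^{2\pi i\lambda\cdot z}}{\prod_j(1-e^{-2\pi i\alpha_j(z)})},$$
where the representative $g$ is chosen with $g^{-1}ag=a_z$.

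Count the cosets $gS$ with $g^{-1}ag\in S\kappa$. Each $z$ arises from $k_x$ of them. Each $gT$ in the sum contains $q^2$ of them, because $t\mapsto t^{-1}\kappa(t)$ is an isogeny of $T/S$ of degree $q^2$. Put $\varsigma=e^{\pi i\sum\alpha_j(0)}$. Since $1-e^{-2\pi iu}=2i\,e^{-\pi iu}\sin\pi u$, we get
$$q^2\,\tilde\chi_\lambda(a)=k_x\,\varsigma\, i^{-d}\sum_z\frac{e^{2\pi i\xi\cdot z}}{\delta(z)}.$$
Hence
$$\bar h=i^d\varsigma^{-1}\,\frac{q\operatorname{vol}S}{\operatorname{vol}G}\,\tilde\chi_\lambda$$
on a dense set, and so everywhere by continuity.

Finally, Weyl's dimension formula and the identity $\operatorname{vol}T/\operatorname{vol}G=\prod_{\alpha>0}2\pi\,\alpha\cdot\rho$ give
$$\prod_j(2\pi i\,\bar\alpha_j\cdot\xi)=i^d\dim V_\lambda\,\frac{\operatorname{vol}T}{\operatorname{vol}G}.$$
Comparing (10) with (11) proves the theorem. ∎

*Proof of Theorem B.* We first show that $c_b(\xi)=0$ if $\bar\alpha\cdot\xi=0$ for some affine root $\alpha$. The integral $c_b$ depends on the alcove only through the orientation of $TN\oplus\mathfrak p$, which is determined by the grading of $\mathcal E$. By Lemma 2, changing the alcove only changes its sign. So we may assume that $\alpha$ defines a wall. The action of $g_\alpha$ preserves $b(2\pi i\xi)$, $\omega+\varpi$ and $\xi\cdot x$. By Lemma 2 it reverses that orientation. Thus $c_b(\xi)=-c_b(\xi)$.

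Now define a distribution on $\mathfrak s$ by
$$\langle\mathfrak n,\varphi\rangle=\int_{\tilde N}e^{\omega+\varpi}\,\big((b\tau)(\partial)\varphi\big)(x),$$
where the polynomial variable $\zeta$ is replaced by differentiation. Equivariantly exact changes of $b\tau$, with primitives compactly supported in $y$, do not affect $\mathfrak n$. Translation by $l$ multiplies $\mathfrak n$ by $(-1)^{2\rho\cdot l}$, and its Fourier series is
$$\mathfrak n(z)=\frac1{\operatorname{vol}S}\sum_{\xi\in\rho+\Lambda^*}c_b(\xi)\,e^{-2\pi i\xi\cdot z}.$$

Near the fibre over the given regular value, $(x,y)$ is a submersion. There $\tilde X$ is a symplectic manifold with moment map $x$ and locally free $S$-action. By Lemma 1, integrating out the Thom form gives $\tilde X$ its symplectic orientation. So, for $\varphi$ supported near the given point,
$$\langle\mathfrak n,\varphi\rangle=\int_{\tilde X}e^\omega\,(b(\partial)\varphi)(x).$$
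As the action is locally free, we may replace $b$ by a cohomologous basic form. Integration over the $S$-orbits then gives
$$\langle\mathfrak n,\varphi\rangle=\operatorname{vol}S\int\varphi(z)\Big(\int_{M_z}b_z\,e^{\omega_z}\Big)dz.$$

Thus $\mathfrak n$ is smooth near the given point, and its heat-regularized Fourier series converges there. Now apply (10). ∎

## 5. A periodic index formula

Let a compact group act on a Riemannian manifold $O$ with a graded Clifford module, where $c(v)^2=-|v|^2$. For an equivariant map $w$ from $O$ to the Lie algebra, write $w_O$ for the associated vector field, and put
$$\sigma_w(v)=c(v+w_O),\qquad D_w=D+i\,c(w_O),$$
where $D$ is the Dirac operator. Besides excision and homotopy invariance for transversally elliptic symbols [At], we use the following theorem.

**(T1)** (Braverman [Br].) *Let $O$ be a complete $S$-manifold on which $w_O$ has compact zero set. There exist positive invariant functions $\varphi$, called admissible, which may be prescribed on a compact set. For these, $|\varphi w_O|^2$ tends to infinity and dominates at infinity the other zeroth-order terms of $D_{\varphi w}^2$ in (13) below. Positive multiples of admissible functions are admissible. On each weight space, $D_{\varphi w}$ has compact resolvent, and its index is the corresponding multiplicity in $\operatorname{ind}_S\sigma_w$.*

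For $\gamma\in\mathfrak s$, consider the symbol
$$\sigma^\gamma=\sigma_{x-\gamma}\boxtimes\operatorname{Bott}(y)$$
on $\mathcal E\otimes L$ over $\tilde N$. Its characteristic set in the covectors orthogonal to the orbits is
$$Z=\{p\in\tilde X:\ x(p)-\gamma\text{ fixes }p\}.$$

The set $x(Z)$ is locally finite. Indeed, let $p\in Z$ have stabilizer algebra $\mathfrak k$. Then $x(p)-\gamma$ equals its own projection to $\mathfrak k$. By (3), this projection is constant on each component of the fixed set of $\mathfrak k$. Only finitely many such algebras and components occur in a compact set.

Write $\operatorname{ind}_z\sigma^\gamma$ for the index near the compact set $Z\cap x^{-1}(z)$, and $[\;\cdot\;]_\nu$ for the multiplicity of a weight $\nu$.

**Proposition 4.** *There are numbers $I(t)$ for all $t\in F$, given by (2) when $t$ is regular, with the following property. For every $\gamma\in\mathfrak s$, every $\nu\in\Lambda^*$, and all sufficiently large $R$,*
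$$\frac1{|F|}\sum_{t\in F}t^{-\nu}I(t)=\sum_{|z-\gamma|<R}[\operatorname{ind}_z\sigma^\gamma]_\nu.\tag{12}$$

*Proof.* **Step 1: doubling.** For a small regular value $\varepsilon^2$ of $|y|^2$, let
$$P=\{(p,s)\in N\times\mathbb R:\ |y(p)|^2+s^2=\varepsilon^2\}.$$
This closed manifold is the double of $\{|y|\le\varepsilon\}$. Double $\mathcal S\otimes L$ in the usual way, reversing the grading on the lower half and gluing by Clifford multiplication with the unit normal. This is compatible with the action of $S$ and with the lifts (7).

The Bott class extends by zero to the sphere in $\mathfrak p\times\mathbb R$. Represent it by a graded equivariant bundle $E$ with an odd endomorphism that equals $\operatorname{Bott}(y)$ near the north pole and is invertible elsewhere. Let $D$ be the Dirac operator of $\mathcal S\otimes L\otimes E$ on $\tilde P$.

Let $\Theta_t$ be its Atiyah–Segal–Singer density on $\tilde P^t$. By (7), translation by $l$ multiplies $\Theta_t$ by $(-1)^{2\rho\cdot l}t^{Kl}$. For $t\in F$ define $I(t)=\int_{P^t}\Theta_t$.

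If $t$ is regular, then $P^t=X^t\times\{\pm\varepsilon\}$. The graded character of $E$ is $\prod_j(1-t^{-\bar\alpha_j})$ at the north pole and zero at the south pole. So $I(t)$ is given by (2).

**Step 2: reduction to an honest lattice action.** The lifts of $\Lambda'=2\Lambda$ are even, but they may fail to commute. Twist $L$ by the pullback under $x$ of a line bundle on $\mathfrak s$ with constant Chern form $\Omega\in\bigwedge^2\mathfrak s^*$. Translations lift to this bundle with commutator $e^{\pm2\pi i\Omega(l,l')}$. For $\Omega$ in a suitable coset of a full lattice, the commutators cancel, and the lifts of $\Lambda'$ can be rescaled to an action.

The twisting bundle is $S$-equivariantly trivial, so the right side of (12) is independent of $\Omega$. The left side is a polynomial in $\Omega$. If (12) holds on that coset, the polynomial is constant, and (12) holds at $\Omega=0$. We may therefore assume that $\Lambda'$ acts.

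**Step 3: the Bloch transform.** The finite group $F'=\{t:t^{Kl}=1\text{ for all }l\in\Lambda'\}$ acts on sections over the closed manifold $P'=\tilde P/\Lambda'$. Let $e$ be such a section of $F'$-weight $\nu$. Regard it as a $\Lambda'$-invariant section on $\tilde P$, and decompose it under $S$.

Only weights in $\nu+K\Lambda'$ occur, and (7) gives $e_{\nu+Kl}=\hat l\,e_\nu$. Parseval's identity on an $S$-invariant fundamental domain gives
$$\|e\|_{P'}=\|e_\nu\|_{\tilde P}.$$
Every compactly supported smooth section $e'$ of weight $\nu$ arises this way, from $e=\sum_l\hat l\,e'$. So $e\mapsto e_\nu$ is a unitary map onto the weight space $L^2(\tilde P)_\nu$, and it intertwines the Dirac operators.

Consequently $D$ has compact resolvent on $L^2(\tilde P)_\nu$. By the Atiyah–Segal–Singer theorem [BGV, Chapter 6], its index there is
$$\frac1{|F'|}\sum_{t\in F'}t^{-\nu}\int_{(P')^t}\Theta_t.$$
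By the transformation law of $\Theta_t$, the integral vanishes unless $t\in F$, in which case it equals $[\Lambda:\Lambda']\,I(t)$. Since $|F'|=[\Lambda:\Lambda']\,|F|$, this index is the left side of (12).

**Step 4: two deformations.** On sections of weight $\nu$ we have $\nabla_{\xi_P}=2\pi i(\mathsf m(\xi)-\nu\cdot\xi)$, where the Hermitian endomorphism $\mathsf m(\xi)$ is the moment of the connection. Therefore, on that weight space and in a local orthonormal frame $(e_a)$,
$$D_w^2=D^2+|w_P|^2+i\sum_ac(e_a)\,c(\nabla_{e_a}w_P)+4\pi\big(\mathsf m(w)-\nu\cdot w\big).\tag{13}$$
By (7), $\mathsf m(\xi)-Kx\cdot\xi$ is $\Lambda$-periodic, and hence bounded by a constant times $|\xi|$.

Put $r=|x-\gamma|$ and $w=(x-\gamma)/\sqrt{1+r^2}$. Both $w_P$ and $\nabla w_P$ are bounded. Since $K\geq1$, equation (13) gives
$$D_{uw}^2\geq u\,(4\pi r-C)\qquad(u>0),$$
with $C$ independent of $u$. Let $R$ satisfy $4\pi R-C\geq1$.

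The local finiteness argument above also applies on $\tilde P$. So, changing $R$ slightly without altering the sum in (12), we may choose $R<R'<R''$ with $w_P\neq0$ on $\{R\le r\le R''\}$.

Let $D_1=D_{uw}$ on $\tilde P$. It is a bounded perturbation of $D$, so its index in weight $\nu$ is the left side of (12).

Next give $O=\{r<R''\}$ a complete invariant metric, keeping all data unchanged on $\{r\le R'\}$. Choose an admissible function $\varphi$ equal to $1$ there, and let $D_2=D_{u\varphi w}$ on $O$. By (T1), its index is that of $\sigma_w$ on $O$. Adding the odd endomorphism of $E$ and using excision shows that its index in weight $\nu$ is the right side of (12).

For large $u$, both operators satisfy
$$\|D_ie\|^2\geq u\|e\|^2\quad\text{for }e\text{ of weight }\nu\text{ supported in }\{r>R\}.\tag{14}$$
For $D_1$ this was shown above. For $D_2$, the term $u^2|\varphi w_P|^2$ in (13) dominates the remaining zeroth-order terms, which are linear in $u$. The domination is uniform on $\{r\geq R\}$ by admissibility.

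**Step 5: comparison.** Choose invariant cutoffs $\chi,\chi_1,\chi_2$ with $\chi_1^2+\chi_2^2=1$. Take $\chi_2$ supported in $\{r>R\}$, and $\chi$ supported in $\{r<R'\}$ and equal to $1$ on the support of $\chi_1$. By (14) and the IMS localization formula,
$$\|D_ie\|^2\geq u\|\chi_2e\|^2-C\|e\|^2.$$
On the direct sum of the two weight spaces, with the second grading reversed, consider the odd self-adjoint operator
$$\mathbb D=\begin{pmatrix}D_1&\sqrt u\,\chi\\ \sqrt u\,\chi&-D_2\end{pmatrix}.$$
The operators $D_1$ and $D_2$ agree on the support of $\chi$. So the off-diagonal entries of $\mathbb D^2$ are $\pm\sqrt u\,c(d\chi)$, and
$$\mathbb D^2\geq u(\chi_2^2+\chi^2)-C-C\sqrt u\geq u-C-C\sqrt u.$$
For large $u$, the operator $\mathbb D$ is invertible. It is a bounded perturbation of $D_1\oplus(-D_2)$, which has compact resolvent. Hence $D_1$ and $D_2$ have the same index, which proves (12). ∎

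## 6. Proof of Theorem C

For now, let $m(\nu)$ denote the left side of (12), summed over all of $F$.

### 6.1 Symmetry and the vanishing of non-regular terms

Let $\alpha$ be positive on $\mathfrak A$ and define a wall of it. Let $m'$ be the function attached to the alcove $s_\alpha\mathfrak A$. The right side of (12) depends only on the equivariant Clifford module $\mathcal E\otimes L$ along $\tilde X$, and the centre $\gamma$ is arbitrary. So Lemma 2 and (P4) give
$$m'(\nu)=-m(\nu-\bar\alpha),\qquad m'(s_\alpha\nu)=m(\nu).$$
Together they give $m(s_\alpha\nu-\bar\alpha)=-m(\nu)$.

For $t\in F$, the number $I(t)/|F|$ is the mean value of the periodic function $\nu\mapsto m(\nu)t^\nu$ on $\Lambda^*$. The first identity above shows that changing the alcove multiplies $I(t)$ by a nonzero number.

Suppose $t^{\bar\alpha}=1$ for an affine root $\alpha$. Choose an alcove that has $\{\alpha=0\}$ as a wall and on which $\alpha>0$. By (P4), the affine bijection $\nu\mapsto s_\alpha\nu-\bar\alpha$ preserves $t^\nu$. It changes the sign of $m$. Hence the mean value is zero, and $I(t)=0$.

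So $m$ is the function defined in Theorem C, and part 2 is proved.

For part 3, write $s_\alpha\nu=\nu-\alpha^\vee(\nu)\bar\alpha$. By (P4), $\alpha^\vee$ takes integer values on $\Lambda^*$. The map $\nu\mapsto s_\alpha\nu-\bar\alpha$ is the Euclidean reflection in $\{\alpha^\vee=-1\}$.

In an orbit of the group generated by these wall reflections, choose $\nu$ closest to a fixed point of $\mathfrak A$. Then $\alpha^\vee(\nu)\geq-1$ for every wall. If equality holds for some wall, then $m(\nu)=0$ by part 2. Otherwise $\nu\in\overline{\mathfrak A}$. This proves part 3, once part 1 is known.

### 6.2 Only the central term contributes

Fix $\mu\in\overline{\mathfrak A}\cap\Lambda^*$, and take $\gamma=\nu=\mu$ in (12). Let $z\in x(Z)$ with $\beta=z-\mu\neq0$. We show that $[\operatorname{ind}_z\sigma^\mu]_\mu=0$, using Paradan's localization formula in the following form.

**(T2)** ([P], [PV1], [PV2, §4.3.2].) *The local index at $z$ is a sum over the components $C$ of $\tilde P^\beta$. The term for $C$ is the index of a transversally elliptic symbol on $C$, localized at $C\cap x^{-1}(z)$, on the bundle*
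$$\mathcal S_C\otimes L\otimes E\otimes\operatorname{Sym}(\mathcal N_C).$$
*Here the normal bundle $\mathcal N_C$ has the complex structure for which $\beta$ has positive weights, and $\mathcal S_C\subset\mathcal S|_C$ is the subbundle of largest $\beta$-weight.*

Since $\beta$ acts trivially on $C$, the weight $\mu$ can occur only if $\mu\cdot\beta$ is a $\beta$-weight of this bundle. If $C\cap x^{-1}(z)$ misses $\tilde X\times\{\varepsilon\}$, then $E^+\cong E^-$ near it, and the term vanishes. Otherwise we compute the weights, which are constant along $C$, at a point of $X_z$.

Put
$$k_j=\lfloor\alpha_j(z)\rfloor,\qquad b_j=\bar\alpha_j\cdot\beta=\alpha_j(z)-\alpha_j(\mu),\qquad b_j^+=\max(b_j,0).$$
By (6), the weight of $\mathcal S_C$ is at least $\sum_jk_jb_j+\sum_{j\notin\Delta(z)}b_j^+$. The weights of $E=\bigwedge\bar{\mathfrak p}$ are at least $-\sum_jb_j^+$. By (P1), the weight of $L$ is $z\cdot\beta=\mu\cdot\beta+|\beta|^2$. So every weight of the bundle is at least
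$$\mu\cdot\beta+|\beta|^2+\sum_{j\notin\Delta(z)}k_jb_j+\sum_{j\in\Delta(z)}(k_jb_j-b_j^+).$$

Every term in the two sums is nonnegative, because $0\le\alpha_j(\mu)\le1$:

* If $k_j\geq1$, then $b_j\geq0$, and the term is at least $(k_j-1)b_j\geq0$.
* If $k_j\le-1$, then $b_j<0$, and the term is $k_jb_j>0$.
* If $k_j=0$, the term is zero. For $j\in\Delta(z)$ this holds because $\alpha_j(z)=0$ forces $b_j\le0$.

All weights thus exceed $\mu\cdot\beta$, and the contribution of $z$ vanishes. Therefore
$$m(\mu)=[\operatorname{ind}_\mu\sigma^\mu]_\mu.\tag{15}$$

### 6.3 The central term is $Q(M_\mu)$

If $X_\mu$ is empty, both numbers are zero. Otherwise we use two theorems of Atiyah [At, Lecture 4] (see also [P, PV1]).

**(T3)** *Let a submanifold be cut out transversally by an equivariant map $y$ to a Hermitian representation $W$. Suppose that along it the ambient Clifford module is that of the submanifold tensored with $\bigwedge W$. Then $\sigma_w\boxtimes\operatorname{Bott}(y)$ has the same index as $\sigma_w$ on the submanifold.*

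**(T4)** *Let $H$ be compact and connected with maximal torus $S$. Give $\mathfrak h\cap\mathfrak s^\perp$ the complex structure of any positive root system. For $v\in T^*\Sigma$, define $\mathsf p(v)\in\mathfrak h\cap\mathfrak s^\perp$ by $\mathsf p(v)\cdot\zeta=-v(\zeta_\Sigma)$. Then every $H$-transversally elliptic symbol $\sigma$ on $\Sigma$ satisfies*
$$[\operatorname{ind}_H\sigma]^H=[\operatorname{ind}_S(\sigma\boxtimes\operatorname{Bott}(\mathsf p))]^S.$$

Let $H=G_\mu$. Write $y=y_0+y_1$, where $y_0$ collects the components with $j\in\Delta(\mu)$. Near $X_\mu$, the cross-section $\Sigma$ is the submanifold $\{y_1=0\}$ of $\tilde N$.

Along $X_\mu$, its tangent bundle is $V$ and its normal bundle is $\bigoplus_{j\notin\Delta(\mu)}\mathfrak p_j$. On the latter, $dy_1=1-\operatorname{Ad}_{a_\mu}$ is a complex linear isomorphism. Also $\lfloor\alpha_j(\mu)\rfloor=0$ for $j\notin\Delta(\mu)$. By (6) and (T3), the number (15) is the $S$-invariant index on $\Sigma$ of $\sigma_{x-\mu}\boxtimes\operatorname{Bott}(y_0)$, acting on
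$$\textstyle\bigwedge T\Sigma\otimes L_\mu\otimes\bigotimes_{j\in\Delta(\mu)}\big(\bigwedge\bar{\mathfrak p}_j\otimes\ell_j^{\alpha_j(\mu)}\big).$$

By (5), the $j$-th factor is $\bigwedge\bar{\mathfrak p}_j$ if $\alpha_j(\mu)=0$, and $\bigwedge\mathfrak p_j$ if $\alpha_j(\mu)=1$. Their product is the Bott module of $\mathfrak h\cap\mathfrak s^\perp$ for the roots of $H$ that are positive on $\mathfrak A-\mu$.

Write $\Psi=\Psi_{\mathfrak s}+\Psi_\perp$. On $\Sigma$ we have $\exp\Psi=\exp(y_0)\exp(x-\mu)$. Hence $\Psi_\perp=y_0+O(|\Psi|\,|y_0|)$, and $\Psi_{\mathfrak s}=x-\mu$ wherever $y_0=0$. Near $X_\mu$, the linear homotopy from $(x-\mu,y_0)$ to $(\Psi_{\mathfrak s},\Psi_\perp)$ therefore does not change the characteristic set. So
$$m(\mu)=\big[\operatorname{ind}_S\big(\sigma_{\Psi_{\mathfrak s}}\boxtimes\operatorname{Bott}(\Psi_\perp)\otimes L_\mu\big)\big]^S.$$

Finally, as in Paradan's abelianization argument [P], consider the homotopy
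$$c\big(v+(\Psi_{\mathfrak s}+u\Psi_\perp)_\Sigma\big)\boxtimes\operatorname{Bott}\big(u\,\mathsf p(v)+(1-u)\Psi_\perp\big),\qquad0\le u\le1.$$
Let $v$ be characteristic and orthogonal to the $S$-orbits. Then
$$v=-(\Psi_{\mathfrak s}+u\Psi_\perp)_\Sigma,\qquad u\,\mathsf p(v)=-(1-u)\Psi_\perp.$$
Pairing the first equation with $v$ gives
$$|v|^2=u\,\mathsf p(v)\cdot\Psi_\perp=-(1-u)|\Psi_\perp|^2.$$
Thus $v=0$, and $\Psi_\perp=0$ if $u<1$. In every case $\Psi_\Sigma=0$, which near $X_\mu$ forces $\Psi=0$. So this is a homotopy of $S$-transversally elliptic symbols with characteristic set $X_\mu$.

At $u=1$, (T4) identifies the invariant index with (1). Hence $m(\mu)=Q(M_\mu)$. This proves part 1 and completes the proof of Theorem C. ∎
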